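# A Borsuk–Ulam Approach to the Bang-Bang Property

Claude

*Autonomous unpublished manuscript*

*Abstract* - We prove the bang-bang property for differential inclusions whose right hand side is concave in the state, measurable in time, and satisfies a pointwise nondegeneracy condition. No linear selections are required. This extends a theorem of Bressan and Piccoli, and shows that the first of its two hypotheses can be deleted. In particular, the property holds if the Hamiltonian is convex in the state and its state gradient is Lipschitz in the adjoint variable. No weaker modulus of continuity suffices. For convex hulls of finitely many locally Lipschitz vector fields, our conditions are necessary and sufficient for the bang-bang property to persist under linear transforms.

## 1 - Introduction.

This paper gives conditions under which every trajectory of a nonlinear control system can be replaced by a bang-bang trajectory with exactly the same endpoints. It also examines to what extent these conditions are necessary.

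Given a multifunction $F$ with compact convex values in $\mathbb R^n$, consider the differential inclusions

$$\dot x(t)\in F(t,x(t)),\qquad t\in[a,b],\tag{1.1}$$

$$\dot y(t)\in \operatorname{ext}F(t,y(t)),\qquad t\in[a,b].\tag{1.2}$$

Here $\operatorname{ext}$ stands for the set of extreme points, and solutions of (1.2) will be called *extremal*. The multifunction has the *bang-bang property* if to each solution $x$ of (1.1), on any interval, there corresponds an extremal solution $y$ with

$$y(a)=x(a),\qquad y(b)=x(b).\tag{1.3}$$

For linear systems this is classical [8]. Bressan and Piccoli [6, Theorem 2] established it for continuous multifunctions satisfying two conditions, (C1) and (C2), which are recalled in Section 3. Both prescribe affine selections of $F(t,\cdot)$. They imply that $F$ is *concave* in the usual sense of set-valued analysis (see [10]), namely

$$F(t,x)\subseteq \tfrac12F(t,x+w)+\tfrac12F(t,x-w).\tag{1.4}$$

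An example in [6] shows that (1.4) alone does not yield the bang-bang property.

We prove that (1.4) is sufficient once a pointwise nondegeneracy condition is added at the non-extreme points. It follows that (C1) is superfluous in the theorem of [6]. The result also covers multifunctions which have no affine selection through some points of their graph. It leads to a criterion in terms of the Hamiltonian alone, whose Lipschitz assumption is shown to be optimal. For two classes of systems, one of which contains all locally Lipschitz, autonomous control-affine systems with a polytope as control set, we obtain a converse: our conditions hold if and only if all linear transforms of the system have the bang-bang property.

The idea of the proof is to perturb a solution $x$ in two opposite directions at once. The requirement that $x+w$ and $x-w$ both solve (1.1) is a differential inclusion for $w$. Its right hand side is always odd, and concavity says that it is nonempty. The Borsuk–Ulam theorem then yields a nontrivial $w$ vanishing at both ends, unless $x$ is extremal. The extreme point argument which concludes the proof goes back to Lindenstrauss' proof of Lyapunov's theorem [14]. The use of antipodal symmetry to meet finitely many integral constraints is familiar from the theorem of Hobby and Rice [12]. Borsuk–Ulam theorems for odd multifunctions, with applications to differential equations, can be found in [11].

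We know of no earlier weakening of the hypotheses of [6, Theorem 2]. Later work by the category method concerns the approximation of solutions by extremal ones [9], or the linear theory [5, 15]. Exact bang-bang theorems of a different kind, for smooth systems under conditions on Lie brackets, are due to Krener [13] and Sussmann [19]. For the existence of optimal controls without convexity, which is treated in Section 6, see [2, 7, 16, 17].

## 2 - Preliminaries.

Throughout, $\Omega\subseteq\mathbb R^n$ is open and convex, $\overline B(x,r)$ is a closed ball, $\operatorname{co}$ is the convex hull, and $\|\cdot\|$ is the norm of $\mathcal C^0=\mathcal C^0([a,b];\mathbb R^n)$. Solutions are absolutely continuous. The multifunction $F$ is defined on $\mathbb R\times\Omega$ and has nonempty compact convex values. Its *Hamiltonian* is

$$H(t,x,p)=\max_{y\in F(t,x)}p\cdot y .$$

We call $F$ a *Carathéodory multifunction* if $H$ is measurable in $t$, $F$ is Hausdorff continuous in $x$, and for each compact $K\subset\Omega$ there is a locally integrable function $m$ with

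$$F(t,x)\subseteq\overline B(0,m(t))\qquad\forall x\in K.\tag{2.1}$$

For $y\in F(t,x)$ and $x\pm w\in\Omega$, we introduce the compact convex set

$$G(t,x,y;w)=\{\eta;\ \ y+\eta\in F(t,x+w),\ \ y-\eta\in F(t,x-w)\}.\tag{2.2}$$

It is odd with respect to $w$:

$$G(t,x,y;-w)=-G(t,x,y;w).\tag{2.3}$$

The concavity property (1.4) means that all these sets are nonempty. Passing to support functions, it is also equivalent to the convexity of all the functions $H(t,\cdot,p)$.

We shall use three standard facts.

**Lemma 1.** *Let $F$ be a Carathéodory multifunction, $x:[a,b]\to\Omega$ continuous, and $r_\nu\to0$. Let the absolutely continuous functions $z_\nu$ converge uniformly to $z$, with $\dot z_\nu(t)\in\operatorname{co}F\big(t,\overline B(x(t),r_\nu)\big)$ a.e. Then $z$ is absolutely continuous and $\dot z(t)\in F(t,x(t))$ a.e.*

*Proof.* Absolute continuity follows from (2.1). For $s<t$ one has

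$$p\cdot(z_\nu(t)-z_\nu(s))\le\int_s^t\max_{|\zeta|\le r_\nu}H(\tau,x(\tau)+\zeta,p)\,d\tau .$$

Pass to the limit by dominated convergence and differentiate. For a.e. $t$, this gives $p\cdot\dot z(t)\le H(t,x(t),p)$ for all $p\in\mathbb Q^n$. ∎

**Lemma 2** ([18, Theorem 14.16]). *Let $D:[a,b]\times\mathbb R^k\to\mathbb R$ be measurable in the first variable and continuous in the second. The set of times at which $D(t,\cdot)$ has a zero is measurable, and on this set a zero can be selected measurably.*

**Lemma 3** (Borsuk–Ulam [3]). *A continuous odd map from the unit sphere $S^d\subset\mathbb R^{d+1}$ into $\mathbb R^d$ has a zero.*

## 3 - The main results.

Our assumptions are the following.

**(A)** $F$ is concave, i.e. (1.4) holds whenever $x\pm w\in\Omega$.

**(B)** For each $(t,x)$ and each $y\in F(t,x)\setminus\operatorname{ext}F(t,x)$, there exist $q\in\mathbb R^n$ and $\delta>0$ such that, for every $|w|\le\delta$, the set $G(t,x,y;w)$ contains a vector $\eta$ with $q\cdot\eta\ge1$.

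At $w=0$, the existence of such $q$ and $\eta$ just says that $y$ is not extreme. Condition (B) asks that this persist for small $w$. No uniformity or measurability of $q,\delta$ is assumed.

**Theorem 1.** *Let $F$ be a Carathéodory multifunction satisfying (A), (B), and let $x$ be a solution of (1.1) which is not extremal. For every $\varepsilon>0$ and every continuous linear map $\Lambda:\mathcal C^0\to\mathbb R^N$, there exists $w$ such that both $x+w$ and $x-w$ solve (1.1), and*

$$w(a)=w(b)=0,\qquad\Lambda w=0,\qquad0<\|w\|\le\varepsilon.\tag{3.1}$$

*Proof.* Decreasing $\varepsilon$, we can assume that the closed $\varepsilon$-neighborhood $K$ of the range of $x$ lies in $\Omega$. Let $m$ be as in (2.1). Redefine $\dot x$ on a null set so that (1.1) holds for all $t$. For $|w|\le\varepsilon$, write $G(t,w)=G(t,x(t),\dot x(t);w)$. This set is nonempty by (A). Subtracting the two inclusions in (2.2), we get

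$$G(t,w)\subseteq\overline B(0,m(t)).\tag{3.2}$$

Moreover, $G(t,w)$ is the set of zeros $\eta$ of the function

$$D(t,w,\eta)=\operatorname{dist}\big(\dot x(t)+\eta,F(t,x(t)+w)\big)+\operatorname{dist}\big(\dot x(t)-\eta,F(t,x(t)-w)\big),$$

which is measurable in $t$ and continuous in $(w,\eta)$.

**1.** We first make (B) uniform on a set of positive measure. For $q\in\mathbb Q^n$ and rational $\delta\in(0,\varepsilon]$, let $E(q,\delta)$ be the set of times $t$ such that

$$\text{for every }|w|\le\delta\text{ there is }\eta\in G(t,w)\text{ with }q\cdot\eta\ge1.\tag{3.3}$$

By (3.2) and the continuity of $D$, it is enough to test (3.3) on a countable dense set of vectors $w$. Lemma 2, applied to $D+(1-q\cdot\eta)^+$, thus shows that $E(q,\delta)$ is measurable.

If (3.3) holds at time $t$ with some $q\in\mathbb R^n$, then by (3.2) it holds with every vector close to $2q$. Hence, by (B), the countably many sets $E(q,\delta)$ cover all times at which $\dot x(t)$ is not extreme. These times do not form a null set, so one of the sets, say $E=E(q,\delta)$, has positive measure.

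Choose an interval $I=[a',b']\subseteq[a,b]$ such that

$$\operatorname{meas}(E\cap I)>0,\qquad\int_I m(t)\,dt<\delta.\tag{3.4}$$

Set $d=n+N$, and fix disjoint sets $E_0,\dots,E_d\subseteq E\cap I$ of positive measure.

**2.** Next we construct approximate selections of $G$, in the manner of Cellina (see [1]). Let $t\in E$ and $|w|\le\delta$. By (3.3) and (2.3), the function $\eta\mapsto q\cdot\eta$ takes a value $\ge1$ and a value $\le-1$ on $G(t,w)$. By convexity, it takes the value $1$.

Given $\nu\ge1$, choose finitely many points $w_i\in\overline B(0,\delta)$ and a Lipschitz partition of unity $(\lambda_i)$ on this ball, with $\lambda_i(w)=0$ for $|w-w_i|\ge1/\nu$. Lemma 2, applied to $D(t,w_i,\eta)+\chi_E(t)|q\cdot\eta-1|$, gives measurable functions $g_i(t)\in G(t,w_i)$ with $q\cdot g_i=1$ on $E$. Define

$$g^\nu(t,w)=\sum_i\lambda_i(w)g_i(t),$$

$$f^\nu(t,w,u)=\frac{1+u}2\,g^\nu(t,w)-\frac{1-u}2\,g^\nu(t,-w),\qquad|w|\le\delta,\ \ |u|\le1 .$$

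The function $f^\nu$ is measurable in $t$, bounded by $m(t)$, and Lipschitz in $(w,u)$ with an integrable constant. Furthermore,

$$f^\nu(t,-w,-u)=-f^\nu(t,w,u),\tag{3.5}$$

$$q\cdot f^\nu(t,w,u)=u\qquad\forall t\in E,\tag{3.6}$$

$$f^\nu(t,w,u)\in\operatorname{co}\bigcup\big\{G(t,w');\ \ |w'|\le\delta,\ |w'-w|\le1/\nu\big\}.\tag{3.7}$$

To see (3.7), note that $-g_i(t)\in G(t,-w_i)$, and that $|-w_i-w|<1/\nu$ whenever $\lambda_i(-w)\ne0$.

**3.** For $\theta\in S^d$, let $u_\theta=\sum_j\theta_j\chi_{E_j}$. By (3.4), the Cauchy problem

$$\dot w=f^\nu(t,w,u_\theta(t)),\qquad w(a')=0$$

has a unique solution $w^\nu_\theta$ on $I$, with values in $\overline B(0,\delta)$. Extend it continuously to $[a,b]$, by constants on either side of $I$. The map $\theta\mapsto w^\nu_\theta\in\mathcal C^0$ is continuous. It is odd, by (3.5) and uniqueness. Lemma 3 therefore provides $\theta^\nu\in S^d$ such that $w^\nu=w^\nu_{\theta^\nu}$ satisfies

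$$w^\nu(b)=0,\qquad\Lambda w^\nu=0 .$$

**4.** Since $|\dot w^\nu|\le m$, along a subsequence we have $\theta^\nu\to\theta\in S^d$ and $w^\nu\to w$ uniformly. Clearly $w(a)=w(b)=0$, $\Lambda w=0$ and $\|w\|\le\varepsilon$. Set $r_\nu=1/\nu+\|w^\nu-w\|$. By (3.7) and (2.2),

$$\dot x(t)\pm\dot w^\nu(t)\in\operatorname{co}F\big(t,\overline B(x(t)\pm w(t),r_\nu)\big)$$

a.e. on $I$. The same is true outside $I$, where $w^\nu$ and $w$ vanish. By Lemma 1, $x\pm w$ are solutions of (1.1).

It remains to show that $w\ne0$. We have $\int_J\dot w^\nu\to\int_J\dot w$ for every interval $J$. Since $|\dot w^\nu|\le m$, this extends to every measurable set $J$. Hence (3.6) yields

$$\int_{E_j}q\cdot\dot w(t)\,dt=\theta_j\operatorname{meas}(E_j),\qquad j=0,\dots,d.$$

As $|\theta|=1$, one of these integrals is nonzero. ∎

We can now prove the bang-bang theorem.

**Theorem 2.** *Every Carathéodory multifunction satisfying (A), (B) has the bang-bang property. More precisely:*

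*(1) Let $x$ solve (1.1), let $\varepsilon>0$, and let $\Lambda:\mathcal C^0\to\mathbb R^N$ be continuous and linear. Then there exist extremal solutions $y$ which satisfy (1.3), $\Lambda y=\Lambda x$ and $\|y-x\|\le\varepsilon$. Their closed convex hull in $\mathcal C^0$ contains $x$.*

*(2) Among the solutions of (1.1) with two given endpoints, the extremal ones form a dense $G_\delta$.*

*Proof.* (1) Decrease $\varepsilon$ and choose $m$ as in the previous proof. Take a partition $a=t_0<\dots<t_k=b$ with $\int_{t_{i-1}}^{t_i}m\le\varepsilon/4$. Let $\mathcal S$ be the set of solutions $y$ of (1.1) such that

$$\|y-x\|\le\varepsilon,\qquad\Lambda y=\Lambda x,\qquad y(t_i)=x(t_i)\quad\forall i.$$

By the choice of the partition, every $y\in\mathcal S$ actually satisfies $\|y-x\|\le\varepsilon/2$. The set $\mathcal S$ contains $x$, and is compact by Ascoli's theorem and Lemma 1. Hence $\overline{\operatorname{co}}\,\mathcal S$ is compact. By Milman's theorem, its extreme points belong to $\mathcal S$.

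Suppose that one of these points, say $y$, is not an extremal solution. Apply Theorem 1 to $y$, with $\varepsilon/2$ and the linear map $w\mapsto(\Lambda w,w(t_0),\dots,w(t_k))$. We obtain $w\neq0$ with $y\pm w\in\mathcal S$, a contradiction. The assertion now follows from the Krein–Milman theorem.

(2) Density follows from (1). Let $C_k$ be the set of solutions $x$ for which some absolutely continuous $v$ satisfies

$$v(a)=0,\qquad\|v\|\ge1/k,\qquad\dot x(t)\pm\dot v(t)\in F(t,x(t))\ \text{ a.e.}$$

By Ascoli's theorem and Lemma 1, $C_k$ is closed in the set of all solutions. It contains no extremal solution. If $x$ is not extremal, steps 1 and 2 above provide a measurable $g(t)\in G(t,0)$ with $q\cdot g=1$ on $E$. Taking $v(t)=\int_a^tg$, we see that $x$ belongs to some $C_k$. The extremal solutions are thus the complement of $\bigcup_kC_k$. ∎

We now compare this result with [6]. There $F$ is continuous on $\mathbb R\times\mathbb R^n$, and the following two conditions are imposed at every $y\in F(t,x)$.

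**(C1)** Some affine selection of $F(t,\cdot)$ on a ball $\overline B(x,\rho(t,x))$ takes the value $y$ at $x$. The radius $\rho$ is bounded away from zero on compact sets.

**(C2)** For every $\varepsilon>0$ there are a matrix $A$, a radius $\delta>0$ and points $y_0,\dots,y_n$ such that

$$y\in\operatorname{co}\{y_0,\dots,y_n\},\qquad h(y_i,F(t,x))\le\varepsilon,\qquad y_i+Aw\in F(t,x+w)\quad\forall\,|w|\le\delta .$$

Here $h$ is the function introduced in [4]. We only need to know that $h(\cdot,K)$ is nonnegative on $K$ and vanishes exactly on $\operatorname{ext}K$.

**Corollary 1.** *Let $F$ be a Carathéodory multifunction. Suppose that for each $y\in F(t,x)$ there are a matrix $A$, a vector $v$ and $\delta>0$ such that*

$$y\pm v+Aw\in F(t,x+w)\qquad\forall\,|w|\le\delta,\tag{3.8}$$

*with $v\ne0$ when $y$ is not extreme. Then (A), (B) hold. In particular, (C2) alone implies the bang-bang property.*

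*Proof.* By (3.8), $v+Aw\in G(t,x,y;w)$ for small $w$. This gives (B), with $q=2v/|v|^2$.

To prove (A), fix $t,p$. Applying (3.8) to a point $y$ which maximizes $p\cdot y$, we find

$$H(t,x+w,p)\ge H(t,x,p)+p\cdot Aw\qquad\forall\,|w|\le\delta.\tag{3.9}$$

Suppose that $H(t,\cdot,p)$ is not convex. On some segment, its difference from the affine interpolant of its end values then has a positive maximum. Consider the first point of the segment where this maximum is attained. By (3.9), the difference has a local affine minorant which is exact at this point. The slope of the minorant must be zero. Hence the maximum is also attained at earlier points, a contradiction.

Finally, assume (C2) and put $P=\operatorname{co}\{y_0,\dots,y_n\}$. Then $y\in P$ and $P+Aw\subseteq F(t,x+w)$, so (3.8) holds whenever $y\pm v\in P$. If $y$ is not extreme in $F(t,x)$, choose $\varepsilon<h(y,F(t,x))$. Then $y$ differs from all the $y_i$. It is not a vertex of $P$, and we can take $v\ne0$. ∎

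The next criterion involves only the Hamiltonian.

**(L)** For each $(t,x)$ there is a constant $L$ such that, for all $p,p'$ and all $w$ with $x\pm w\in\Omega$,

$$H(t,x+w,p)+H(t,x-w,p')\ \ge\ H(t,x,p)+H(t,x,p')-L\,|w|\,|p-p'|.\tag{3.10}$$

**Theorem 3.** *A Carathéodory multifunction satisfying (L) satisfies (A), (B), and hence has the bang-bang property. Condition (L) holds if $H$ is convex in $x$ and, for each $(t,x)$, the subdifferential $\partial_xH(t,x,p)$ contains an element $\xi(p)$ which is a Lipschitz function of $p$.*

*Proof.* Read as an inequality between support functions on $\mathbb R^{2n}$, (3.10) states that

$$F(t,x)\times F(t,x)\subseteq\big(F(t,x+w)\times F(t,x-w)\big)+\{(\zeta,-\zeta);\ |\zeta|\le L|w|\}.$$

If $y\pm v\in F(t,x)$, apply this to the pair $(y+v,y-v)$. We obtain $v-\zeta\in G(t,x,y;w)$ for some $|\zeta|\le L|w|$. The choice $v=0$ gives (A). If $y$ is not extreme, a choice $v\ne0$ gives (B), with $q=2v/|v|^2$.

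For the last statement, add the inequalities

$$H(t,x+w,p)\ge H(t,x,p)+\xi(p)\cdot w,\qquad H(t,x-w,p')\ge H(t,x,p')-\xi(p')\cdot w .$$

This gives (3.10), with $L$ equal to the Lipschitz constant of $\xi$. ∎

## 4 - Examples.

We now verify (L) for several families of multifunctions, all assumed to be Carathéodory.

**Proposition 1.** *Condition (L) holds in each of the following cases.*

*(i) $F(t,x)=A(t)x+b(t)+\sum_{j=1}^k\varphi_j(t,x)U_j(t)$, where the functions $\varphi_j\ge0$ are convex in $x$, and the compact convex sets $U_j(t)$ contain the origin.*

*(ii) $F(t,x)=\int F_0(t,z)\rho(x-z)\,dz$, where $F_0$ is any concave Carathéodory multifunction on $\mathbb R\times\mathbb R^n$, and $\rho\ge0$ is a smooth kernel with compact support.*

*Proof.* In both cases $H$ is convex in $x$. In (i), let $\sigma_j\ge0$ be the support function of $U_j(t)$ and choose $\xi_j\in\partial_x\varphi_j(t,x)$. Then $\xi(p)=A(t)^Tp+\sum_j\sigma_j(p)\xi_j$ is a subgradient, Lipschitz in $p$. In (ii) we have $H=H_0*\rho$, where $H_0$ is the Hamiltonian of $F_0$. Hence $\nabla_xH=H_0*\nabla\rho$ is Lipschitz in $p$. ∎

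The next result contains [6, Proposition 2]. The combinatorial type of the polytopes, and even their dimension, may now vary.

**Proposition 2.** *Let $F$ be concave, with polytopes as values. Assume that, for each $t$, there are finitely many nonzero vectors $e_j$ such that every edge of every $F(t,x)$ is parallel to one of them. Then (L) holds.*

*Proof.* Fix $t$. The hyperplanes $p\cdot e_j=0$ divide $\mathbb R^n$ into finitely many closed convex cones $\Gamma_k$ with nonempty interior. For $p$ inside such a cone, the maximum of $p\cdot y$ on $F(t,x)$ is attained at a single vertex. This vertex is locally constant in $p$, hence constant. So $H(t,x,\cdot)$ is linear on each $\Gamma_k$, for every $x$.

Fix $x,w$, and let $D(p)$ be the right derivative of $s\mapsto H(t,x+sw,p)$ at $s=0$. By convexity,

$$H(t,x+w,p)\ge H(t,x,p)+D(p),\qquad H(t,x-w,p')\ge H(t,x,p')-D(p').\tag{4.1}$$

On $\Gamma_k$ we have $D(p)=d_k\cdot p$ for some vector $d_k$. Let $p$ run through a basis contained in $\Gamma_k$. Since each $H(t,\cdot,p)$ is Lipschitz near $x$, we get $|d_k|\le L|w|$, with $L$ independent of $w$. Therefore $D$ is Lipschitz with constant $L|w|$, and (4.1) implies (3.10). ∎

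*Remark 1.* Condition (L) does not imply the existence of affine selections. Consider the polynomial

$$\psi(s,r)=s^4-2s^3r+\tfrac32s^2r^2-2sr^3+r^4 .$$

It is convex in each variable, because $\psi_{ss}=3(2s-r)^2$ and $\psi_{rr}=3(2r-s)^2$. Put $M(s)=5(1+s^2)$ and

$$K(s)=\{y\in\mathbb R^2;\ \ y_2\ge-M(s),\ \ ry_1+y_2\le\psi(s,r)\ \ \forall\,|r|\le1\}.$$

For $|r|\le1$, the point $Y(r)=(\psi_r,\ \psi-r\psi_r)$ lies in $K(s)$. Indeed, $\psi$ is convex in $r$, and

$$\psi-r\psi_r=s^4-\tfrac32s^2r^2+4sr^3-3r^4\ge-M(s).$$

The point $Y(r)$ gives equality in the constraint with index $r$. From $Y(\pm1)$ one can move inside $K(s)$, in the direction $(\pm1,-1)$, down to the line $y_2=-M(s)$. Thus the support function of $K(s)$ at $p\neq0$ is

$$\begin{cases}p_2\,\psi(s,p_1/p_2)&\text{if }p_2\ge|p_1|,\\ |p_1|\,\psi(s,\operatorname{sign}p_1)+(|p_1|-p_2)M(s)&\text{if }p_2\le|p_1|.\end{cases}$$

It is convex in $s$, and its $s$-derivative is Lipschitz in $p$. By Theorem 3, the multifunction $F(x)=[-1,1]\times K(x_1)$ on $\mathbb R^3$ satisfies (L) and has the bang-bang property.

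However, no local affine selection passes through the non-extreme point $0\in F(0)$. Otherwise we would have $(\alpha s,\beta s)\in K(s)$ for some constants $\alpha,\beta$ and all small $s$. The constraint $r=0$ forces $\beta=0$, and then $r=-s$ forces $\alpha\ge0$. But $r=s$ gives $\alpha s^2\le-s^4/2$, which is impossible. Hence both (C1) and (C2) fail.

## 5 - A converse theorem.

The bang-bang property by itself does not imply concavity, since every single-valued map has it. Concavity does become necessary if the property is required to survive coupling with linear systems.

Let $F$ be defined on $\mathbb R^n$ and independent of time. A *linear transform* of $F$ is a multifunction

$$\widetilde F(z)=Q\,F(Pz+c)+Az+U,\qquad z\in\mathbb R^d,\tag{5.1}$$

where $d\ge1$, $P,Q,A$ are constant matrices, $c\in\mathbb R^n$, and $U\subset\mathbb R^d$ is nonempty, compact and convex. We say that $F$ has the *stable bang-bang property* if all its linear transforms have the bang-bang property.

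**Theorem 4.** *Let $F$ be continuous on $\mathbb R^n$. Then (L) implies the stable bang-bang property, which in turn implies (A). Assume in addition that one of the following holds:*

*(i) $H$ is differentiable in $x$, and each map $p\mapsto\nabla_xH(x,p)$ is Lipschitz;*

*(ii) $F(x)=\operatorname{co}\{f_1(x),\dots,f_k(x)\}$, with locally Lipschitz vector fields $f_i$.*

*Then the following are equivalent:*

*(1) $F$ has the stable bang-bang property;*

*(2) $F$ satisfies (A) and (B);*

*(3) $F$ satisfies (L).*

*In case (i) they are also equivalent to (A) alone.*

*Proof.* **1.** The Hamiltonian of (5.1) is $H(Pz+c,Q^Tp)+p\cdot Az+\max_{u\in U}p\cdot u$. If $F$ satisfies (L), so does $\widetilde F$, with constant $L|P||Q|+|A|$. By Theorem 3, (3) implies (1) and (2).

**2.** We derive a planar test from (1). Let $K(s)=QF(x_0+sv)+U\subset\mathbb R^2$. Suppose that $\alpha,\beta$ are continuous functions on an open interval, on which

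$$K(s)\subseteq\{y;\ y_2\le\alpha(s)+\beta(s)y_1\},\qquad(0,\alpha(s))\in K(s)\setminus\operatorname{ext}K(s).\tag{5.2}$$

We claim that (1) forces $\alpha$ to be convex and $\beta$ to be constant.

Let $\gamma$ be a primitive of $\beta$. It suffices to show that $\alpha+\lambda\gamma$ is convex for every $\lambda\in\mathbb R$. Indeed, $\lambda=0$ then gives the convexity of $\alpha$, while $\lambda\to\pm\infty$ shows that $\gamma$ is affine.

Suppose that $\alpha+\lambda\gamma$ is not convex. Then neither is $\alpha+\lambda\gamma+\varepsilon s^2$, for small $\varepsilon>0$. Subtracting a suitable chord from this function, we obtain an interior maximum point $s_0$. Hence there is an affine function $\ell$ such that

$$\alpha(s)+\lambda\gamma(s)+\ell(s)\le-\varepsilon(s-s_0)^2\tag{5.3}$$

near $s_0$, with equality at $s_0$. Consider the linear transform

$$\widetilde F(z)=K(z_1)+\big(0,\ \lambda z_2+\ell(z_1)\big)$$

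and the point $z^*=(s_0,\gamma(s_0))$. The origin is a non-extreme point of $\widetilde F(z^*)$, so $z\equiv z^*$ is a solution which is not extremal.

Let $z$ be any solution on $[0,T]$ with $z(0)=z(T)=z^*$. If $T$ is small, $z_1$ stays in the region where (5.3) holds. By (5.2) and (5.3), the function $V=z_2-\gamma(z_1)$ satisfies

$$\dot V\le\alpha(z_1)+\lambda z_2+\ell(z_1)\le\lambda V-\varepsilon(z_1-s_0)^2 .$$

Since $V(0)=V(T)=0$, it follows that $V\equiv0$ and $z_1\equiv s_0$. Thus $z\equiv z^*$, and $\widetilde F$ does not have the bang-bang property. This proves the claim.

**3.** Given $x_0,v,p$, take $Qy=(0,p\cdot y)$ and $U=[-1,1]\times\{0\}$. Then (5.2) holds with $\alpha(s)=H(x_0+sv,p)$ and $\beta=0$. Hence (1) implies (A). In case (i), (A) implies (3) by Theorem 3, and the proof is complete.

**4.** From now on assume (ii), together with either (1) or (2). In both cases (A) holds, and we must prove (L).

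Let $O$ be the union of all open balls on which, for a fixed index set $J$, the points $f_i(x)$, $i\in J$, are distinct and are exactly the vertices of $F(x)$. We check that $O$ is dense. Given a nonempty open set $W$, choose a minimal $J$ such that the closed set

$$C_J=\big\{x;\ F(x)=\operatorname{co}\{f_i(x);\ i\in J\}\big\}$$

has an interior point in $W$. The sets $C_{J\setminus\{i\}}$, $i\in J$, are nowhere dense in $W$. Some ball in $W\cap C_J$ misses all of them, and this ball lies in $O$.

Fix $x_0\in O$ and an edge $[f_i(x_0),f_j(x_0)]$ of $F(x_0)$, with $i,j$ in the corresponding index set. Put $e=f_i-f_j$. We claim that $e(x)$ is parallel to $e(x_0)$ for $x$ near $x_0$.

Let $p$ expose the edge, i.e. let $p\cdot y$ attain its maximum over $F(x_0)$ exactly there. Put $q=e(x_0)$ and $\kappa=q\cdot(f_i(x_0)+f_j(x_0))/2$. Consider the points $x=x_0+sv$ with $|v|=1$ and $|s|<r$, where $r$ is small and independent of $v$. Define

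$$\beta(s)=\frac{p\cdot e(x)}{q\cdot e(x)} .$$

Then $\beta(0)=0$, and $p-\beta(s)q$ exposes the edge $[f_i(x),f_j(x)]$ of $F(x)$. The relative interior of this edge contains a unique point $y(s)$ with $q\cdot y(s)=\kappa$. Set $\alpha(s)=p\cdot y(s)$. The functions $\alpha,\beta$ are Lipschitz, and

$$p\cdot y\le\alpha(s)+\beta(s)(q\cdot y-\kappa)\qquad\forall y\in F(x_0+sv).\tag{5.4}$$

If (1) holds, apply step 2 with $Qy=(q\cdot y,\ p\cdot y)$ and $U=\{(-\kappa,0)\}$. It gives $\beta\equiv0$.

If (2) holds, let $s$ be a point where $\alpha$ and $\beta$ are differentiable. By (B) there is a vector $q'$ and, for all small $\sigma$, a vector $\eta_\sigma$ with

$$y(s)\pm\eta_\sigma\in F(x_0+(s\pm\sigma)v),\qquad q'\cdot\eta_\sigma\ge1 .$$

Insert these two points in (5.4) and add the resulting inequalities:

$$0\le\big[\alpha(s+\sigma)+\alpha(s-\sigma)-2\alpha(s)\big]+\big[\beta(s+\sigma)-\beta(s-\sigma)\big]\,q\cdot\eta_\sigma .$$

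Let $\eta^+,\eta^-$ be limit points of $\eta_\sigma$ as $\sigma\to0+$ and $\sigma\to0-$. Dividing by $2|\sigma|$, we obtain

$$\beta'(s)\,q\cdot\eta^+\ \ge\ 0\ \ge\ \beta'(s)\,q\cdot\eta^-.\tag{5.5}$$

For $\eta=\eta^+$ or $\eta^-$, both points $y(s)\pm\eta$ lie in $F(x_0+sv)$. Since the edge is a face, $\eta^+$ and $\eta^-$ are multiples of $e(x_0+sv)$. They are nonzero and equally oriented, because $q'\cdot\eta^\pm\ge1$. So $q\cdot\eta^+$ and $q\cdot\eta^-$ are nonzero and have the same sign, and (5.5) gives $\beta'(s)=0$. Again $\beta\equiv0$.

In either case $p\cdot e(x)=0$ near $x_0$. The vectors $p$ exposing the edge form a nonempty, relatively open subset of $e(x_0)^\perp$, and therefore include a basis of this space. This proves the claim.

**5.** Let $x_0\in O$ be a point where all the $f_i$ are differentiable. Given any $p$, the vertices of $F(x_0)$ which maximize $p\cdot y$ are connected to each other by edges orthogonal to $p$. By step 4, these edges remain orthogonal to $p$ for $x$ near $x_0$. Hence $H(x,p)=p\cdot f_i(x)$ near $x_0$, for each maximizing vertex $f_i(x_0)$, $i\in J$. It follows that

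$$\nabla_xH(x_0,p)=Df_i(x_0)^Tp$$

for all $p$ in the normal cone to $F(x_0)$ at $f_i(x_0)$. These finitely many closed convex cones cover $\mathbb R^n$. Therefore $\nabla_xH(x_0,\cdot)$ is Lipschitz, with constant $L=\max_i|Df_i(x_0)|$. As in Theorem 3, (3.10) holds at $x_0$ with this constant.

By Rademacher's theorem such points $x_0$ are dense, and the constants $L$ are locally bounded. Passing to the limit in (3.10), we obtain (L) at every point. ∎

*Remark 2.* Outside the classes (i) and (ii), we have proved the necessity of (A), but not that of (B). We have no characterization of the stable bang-bang property for arbitrary continuous multifunctions.

## 6 - An optimal control problem without convexity.

As an application of Theorem 3, consider the Bolza problem

$$\min\int_0^Tf_0(t,x(t),u(t))\,dt,\tag{6.1}$$

$$\dot x=f(t,x,u),\qquad u(t)\in U,\qquad x(0)=\bar x,\qquad(T,x(T))\in S.\tag{6.2}$$

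For $p\in\mathbb R^n$ and $\lambda\ge0$, define

$$\mathcal H(t,x,p,\lambda)=\max_{u\in U}\big\{p\cdot f(t,x,u)-\lambda f_0(t,x,u)\big\}.$$

**Theorem 5.** *Let $f,f_0$ be continuous on $\mathbb R\times\mathbb R^n\times\mathbb R^m$. Let $U\subset\mathbb R^m$ be compact, $S\subseteq[0,T_0]\times\mathbb R^n$ closed, and $|f|\le C(1+|x|)$ for $t\in[0,T_0]$, $u\in U$. Assume that $\mathcal H$ is convex in $x$ and that, for each $(t,x)$, the set $\partial_x\mathcal H$ contains an element which is a Lipschitz function of $(p,\lambda)$. If (6.2) has a solution, then the minimum in (6.1) is attained.*

*Proof.* By Gronwall's inequality, for $t\in[0,T_0]$ all solutions of $\dot x\in\operatorname{co}f(t,x,U)$ starting from $\bar x$ remain in a compact subset of some open ball $\Omega$. Let $M(t)$ be the maximum of $f_0(t,\cdot,\cdot)$ on $\overline\Omega\times U$. Introduce the compact sets

$$R(t,x)=\big\{(f(t,x,u),y_0);\ \ u\in U,\ \ f_0(t,x,u)\le y_0\le M(t)\big\},$$

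and put $F(t,x,x_0)=\operatorname{co}R(t,x)$ for $(x,x_0)\in\Omega\times\mathbb R$. The Hamiltonian of $F$ is

$$\mathcal H(t,x,p,p_0^-)+M(t)\,p_0^+,\qquad p_0^\pm=\max\{\pm p_0,0\}.$$

By Theorem 3, $F$ has the bang-bang property.

Now minimize $x_0(T)$ among the solutions of $(\dot x,\dot x_0)\in F$ which start at $(\bar x,0)$ and satisfy $(T,x(T))\in S$. Every admissible pair for (6.2) gives such a solution, with $x_0(T)$ equal to its cost. The minimum is attained: extend a minimizing sequence to $[0,T_0]$, and use Ascoli's theorem and Lemma 1.

By the bang-bang property, some minimizer is extremal. Since $\operatorname{ext}F\subseteq R$, Lemma 2 provides a measurable $u(t)\in U$ such that $\dot x=f(t,x,u)$ and $f_0(t,x,u)\le\dot x_0$ a.e. The cost of this control is at most $x_0(T)$, so it is optimal. ∎

Theorem 3 of [6] is the case $f=A(t)x+g(t,u)$, $f_0=\alpha(t,x)+\beta(t,u)$, with $\alpha$ concave in $x$. There the subgradient can be chosen linear in $(p,\lambda)$.

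## 7 - A counterexample.

By Theorem 3, a concave multifunction has the bang-bang property if $\nabla_xH$ exists and is Lipschitz in $p$. By homogeneity, it is enough to have this for $|p|\le1$. We show that no weaker modulus of continuity suffices. The construction places a variant of the planar example of [6, Section 6] on an edge of a three-dimensional convex set.

**Theorem 6.** *Let $\omega:(0,2]\to(0,\infty)$ be continuous, with $\omega(r)/r\to\infty$ as $r\to0$. There is a continuous, concave, time-independent multifunction on $\mathbb R^3$ without the bang-bang property, whose Hamiltonian is real analytic in $x$ for each $p$ and satisfies*

$$|\nabla_xH(x,p)-\nabla_xH(x,p')|\le C(1+|x|)\,\omega(|p-p'|)\tag{7.1}$$

*for all distinct $p,p'\in\overline B(0,1)$.*

*Proof.* In the $(y_2,y_3)$-plane, let $D$ be the convex hull of the compact set

$$\{(0,0)\}\ \cup\ \Big\{\Big(\pm\big(r+\tfrac r{\omega(r)}\big),\ r^2\Big);\ \ 0<r\le2\Big\}.$$

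Every point of $D$ other than the origin has $y_3>0$. The support function $\phi$ of $D$ is nonnegative and Lipschitz. If $|p|\le1$ and $|p_2|\ge r>0$, then

$$\phi(p_2,p_3)\ge|p_2|\Big(r+\frac r{\omega(r)}\Big)-r^2\ge|p_2|\,\frac r{\omega(r)}.\tag{7.2}$$

Define the compact convex sets

$$K=\{(u,\lambda d);\ \ u^2+\lambda^2\le1,\ \lambda\ge0,\ d\in D\}\subset\mathbb R^3,$$

$$F(x)=\{(y_1,\ y_2+x_1y_1+x_2,\ y_3);\ \ y\in K\}.$$

The Hamiltonian is

$$H(x,p)=x_2p_2+|Z(p)|,\qquad Z(p)=\big(p_1+x_1p_2,\ \phi(p_2,p_3)\big),$$

which is convex in $x$. If $p_2=0$ it does not depend on $x$. If $p_2\ne0$, then $\phi>0$ by (7.2) and homogeneity. Thus $H$ is analytic in $x$, and $\nabla_xH=(k(p),p_2,0)$, where

$$k(p)=p_2\,\frac{Z_1(p)}{|Z(p)|}\quad\text{if }p_2\ne0,\qquad k(p)=0\quad\text{if }p_2=0 .$$

Let $r=|p-p'|$. If $|p_2|\le r$, then $|k(p)-k(p')|\le|p_2|+|p_2'|\le3r$. If $|p_2|>r$, then $p_2'\ne0$, and (7.2) yields

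$$|k(p)-k(p')|\le r+2|p_2|\,\frac{|Z(p)-Z(p')|}{|Z(p)|}\le r+C'(1+|x|)\,\omega(r).$$

Since $r/\omega(r)$ is bounded, (7.1) follows.

Now let $x$ be any solution with $x(a)=x(b)=0$. Since $\dot x_3\ge0$, we have $\dot x_3=0$ a.e. The points of $K$ with $y_3=0$ also have $y_2=0$, and therefore $\dot x_2=x_1\dot x_1+x_2$. As in [6], consider $V=x_2-x_1^2/2$. It satisfies

$$\dot V=V+\tfrac12x_1^2,\qquad V(a)=V(b)=0 .$$

This forces $x_1\equiv0$ and $V\equiv0$. Hence $x\equiv0$ is the only solution joining the origin to itself. It is not extremal, because $(\pm1,0,0)\in F(0)$. ∎

*Remark 3.* In (B), the inequality $q\cdot\eta\ge1$ cannot be replaced by a positive lower bound on $|\eta|$. Consider the concave multifunction

$$F(x)=\{(u_1,\ u_2,\ x_3+x_1u_1+x_2u_2);\ \ u_1^2+u_2^2\le1\}.$$

A non-extreme point $y$ corresponds to a control with $|u|<1$. Given $w$, choose $v\in\mathbb R^2$ orthogonal to $(w_1,w_2)$, with $|v|=1-|u|$. The controls $u\pm v$ at the points $x\pm w$ produce a vector $\eta\in G(x,y;w)$ with $|\eta|\ge1-|u|$. Nevertheless the bang-bang property fails, by the argument above with $V=x_3-(x_1^2+x_2^2)/2$.

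## References

[1] J. P. Aubin and A. Cellina, "Differential Inclusions", Springer-Verlag, Berlin, 1984.

[2] E. J. Balder, New existence results for optimal controls in the absence of convexity: the importance of extremality, *SIAM J. Control Optim.* **32** (1994), 890-916.

[3] K. Borsuk, Drei Sätze über die $n$-dimensionale euklidische Sphäre, *Fund. Math.* **20** (1933), 177-190.

[4] A. Bressan, The most likely path of a differential inclusion, *J. Differential Equations* **88** (1990), 155-174.

[5] A. Bressan, M. Mazzola and K. T. Nguyen, The bang-bang theorem via Baire category. A dual approach, *NoDEA Nonlinear Differential Equations Appl.* **23** (2016).

[6] A. Bressan and B. Piccoli, A Baire category approach to the bang-bang property, *J. Differential Equations* **116** (1995), 318-337. Statements are numbered as in arXiv:funct-an/9205001.

[7] A. Cellina and G. Colombo, On a classical problem of the calculus of variations without convexity assumptions, *Ann. Inst. H. Poincaré Anal. Non Linéaire* **7** (1990), 97-106.

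[8] L. Cesari, "Optimization - Theory and Applications", Springer-Verlag, New York, 1983.

[9] F. S. De Blasi and G. Pianigiani, Baire category and the weak bang-bang property for continuous differential inclusions, *Proc. Amer. Math. Soc.* **138** (2010), 2413-2423.

[10] A. Fiacca, K. Nikodem and F. Papalini, Hull-concave set-valued functions, *Ann. Math. Sil.* **8** (1994), 211-216.

[11] B. D. Gel'man, A version of the infinite-dimensional Borsuk-Ulam theorem for multivalued maps, *Sb. Math.* **207** (2016), 841-853.

[12] C. R. Hobby and J. R. Rice, A moment problem in $L_1$ approximation, *Proc. Amer. Math. Soc.* **16** (1965), 665-670.

[13] A. J. Krener, A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems, *SIAM J. Control* **12** (1974), 43-52.

[14] J. Lindenstrauss, A short proof of Liapounoff's convexity theorem, *J. Math. Mech.* **15** (1966), 971-972.

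[15] M. Mazzola and K. T. Nguyen, Lyapunov's theorem via Baire category, arXiv:1805.05035 (2018).

[16] L. W. Neustadt, The existence of optimal controls in the absence of convexity conditions, *J. Math. Anal. Appl.* **7** (1963), 110-117.

[17] J. P. Raymond, Existence theorems in optimal control problems without convexity assumptions, *J. Optim. Theory Appl.* **67** (1990), 109-132.

[18] R. T. Rockafellar and R. J.-B. Wets, "Variational Analysis", Springer-Verlag, Berlin, 1998.

[19] H. J. Sussmann, A bang-bang theorem with bounds on the number of switchings, *SIAM J. Control Optim.* **17** (1979), 629-651.
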